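\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\rel}[1]{\mathcal{#1}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\emptyword}{\varepsilon}
\newcommand{\rpad}{\delta_{\mathrm{R}}}
\newcommand{\lpad}{\delta_{\mathrm{L}}}

\begin{document}

\title{Rewriting and biautomaticity for Chinese, hypoplactic, and sylvester
monoids by counting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cain, Gray \& Malheiro showed that Chinese, hypoplactic, and sylvester monoids
of finite rank are biautomatic, that the first two have finite complete
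rewriting systems, and that the standard presentation of the third is complete.
We give a short proof of these results that uses no insertion algorithm. In
each monoid, equality is detected by counting suitably labelled letters, and
the normal forms are sorted apart from boundedly many letters. A single
transducer compares the letter counts of such words, and yields left and right
multiplication in all three monoids.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the results of Cain, Gray \& Malheiro
\cite{cgm} on three relatives of the plactic monoid. Their proof of
biautomaticity follows a generator as it is inserted into a normal form, and
shows, for each monoid and each side, that a transducer can carry out the
insertion. We avoid computing the product. Two words represent the same element
when certain counts agree, so a transducer need only compare counts. It cannot
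do this for arbitrary words, but it can for words that are nearly sorted
(Lemma~\ref{lem:sort}). The same counts separate the normal forms, which makes
the rewriting systems confluent. We recover the rewriting systems and the
normal form languages of \cite{cgm}, in every finite rank.

The Chinese monoid is due to Duchamp \& Krob \cite{duchamp}, and its staircase
normal form to Cassaigne et al.\ \cite{cassaigne}. Finite complete rewriting
systems were found by Chen \& Qiu \cite{chen} and G\"uzel Karpuz \cite{karpuz};
further ones appear in \cite{cgm} and in work of Hage \& Malbos \cite{hage}. In
\S~\ref{sec:chinese} we prove that the system of \cite{cgm} is complete and that
the staircase words give a biautomatic structure. Our counts come from maps to
the bicyclic monoid. Jaszu\'nska \& Okni\'nski \cite{jaszunska} used such maps to
embed the Chinese monoid in a direct product. Closest to our
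Lemma~\ref{lem:brackets} is the tropical representation of Izhakian \& Merlet
\cite{izhakian}, which is an injective affine function of the staircase
exponents.

The hypoplactic monoid comes from work of Krob \& Thibon \cite{krob} and Novelli
\cite{novelli}. In \S~\ref{sec:hypo} we show that the quasi-ribbon words are the
normal forms of a finite complete rewriting system and give a biautomatic
structure. The invariants we use are Novelli's (see also \cite[\S~3]{cjkm}). The
rules are the sylvester relations and their duals, which are known to generate
the hypoplactic congruence \cite{priez,aird}.

The sylvester monoid was introduced by Hivert, Novelli \& Thibon \cite{hivert}.
In \S~\ref{sec:sylv} we prove that its standard, infinite, presentation is
complete and that the irreducible words give a biautomatic structure. Our labels
are a form of the right precedences of Cain, Malheiro \& Ribeiro
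\cite[Proposition~2.7]{cmr}. The splitting of an irreducible word according to
its last letter is taken from \cite{cgm}.

From \cite{cgm} we also take two general ideas: lexicographic termination, and
the passage through rational relations. What is new here is the use of counts
and nearly sorted words to obtain all the multipliers. Apart from standard facts
on automata, the proofs quote two results, both also quoted in \cite{cgm}: the
synchronization theorem of Frougny \& Sakarovitch, and Novelli's theorem that
quasi-ribbon words form a cross-section. Everything else that we need about the
three monoids is proved from their presentations.

In each case the normal forms turn out to be the lexicographically least
representatives over the standard generators. The normal words of the monoid
algebra for the degree-lexicographic order therefore form a regular language.
Thus we also recover the consequence, noted in \cite{cgm}, that these algebras
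are automaton algebras in the sense of Ufnarovskij \cite{ufnarovskij}.

\section{Preliminaries}

\subsection{Words and presentations}

Throughout, $A=\{1<2<\dots<n\}$, and $\emptyword$ is the empty word. Let $D$ be a
finite totally ordered alphabet. The \defterm{content} $[w]\in\zset^D$ of
$w\in D^*$ records the number $|w|_d$ of occurrences of each letter $d$. The
\defterm{support} of $w$ is the set of letters that occur in it. A
\defterm{factor} consists of adjacent letters; a \defterm{subsequence} need not.
A word is \defterm{sorted} if it is weakly increasing, and \defterm{$k$-sorted}
if deleting at most $k$ letters leaves a sorted word. A sorted word is determined
by its content.

If $D$ generates a monoid $M$, then $u=_Mv$ means that $u$ and $v$ represent the
same element. The words representing one element form a \defterm{class}, and a
\defterm{cross-section} is a language with exactly one word in each class. The
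defining relations of our three monoids all preserve content over $A$.

\subsection{String rewriting systems}

A rule $\ell\to r$ allows a factor $\ell$ to be replaced by $r$. A word is
\defterm{irreducible} if no rule applies to it. A system of rules is
\defterm{complete} if rewriting always terminates and any two words obtained from
the same word can be rewritten to a common word.

Suppose that $D$ generates $M$, and that its letters have positive integer
weights such that all words in a class have the same total weight. Then each
class is finite, and none of its words is a proper prefix of another. Order the
words of a class lexicographically, by their first difference. Call a rule
$\ell\to r$ \defterm{decreasing} if $\ell=_Mr$ and $r$ is smaller than $\ell$.

\begin{lemma}\label{lem:complete}
In this setting, let $\rel{T}$ be a set of decreasing rules. Let $L$ be a
language that contains every irreducible word and whose words represent distinct
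elements of $M$. Then $(D,\rel{T})$ is a complete rewriting system presenting
$M$. Moreover, $L$ is the set of irreducible words and the set of least words of
the classes.
\end{lemma}

\begin{proof}
Each rewriting step lowers a word within its finite class. So rewriting
terminates, and the least word of a class is irreducible, hence in $L$. It is
then the only word of $L$ in that class, and so the only irreducible one. Thus
every word rewrites to the least word of its class, and all the claims follow.
\end{proof}

\subsection{Automaticity and biautomaticity}

For a relation $R\subseteq A^*\times A^*$, let $R\rpad$ and $R\lpad$ be the
languages of words of letter pairs obtained from the pairs in $R$ by padding the
shorter word with a new symbol $\$$, on the right and on the left respectively.

\begin{definition}
Let $A$ generate $M$, and let $L\subseteq A^*$ be a regular language meeting
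every class. For $a\in A\cup\{\emptyword\}$, the \defterm{multipliers} are
\[
L_a=\{(u,v)\in L\times L: ua=_Mv\},\qquad
{}_aL=\{(u,v)\in L\times L: au=_Mv\}.
\]
The pair $(A,L)$ is a \defterm{biautomatic structure} for $M$ if $L_a\rpad$,
$L_a\lpad$, ${}_aL\rpad$, and ${}_aL\lpad$ are regular for all such $a$.
\end{definition}

This is the definition in \cite{cgm}, with both paddings required on both sides.
To treat the sides together, let $\mu$ always denote one of the maps
$u\mapsto ua$ or $u\mapsto au$, for a fixed $a\in A$, and write
\[
L_\mu=\{(u,v)\in L\times L:\mu(u)=_Mv\}.
\]

\subsection{Rational relations}

A relation is \defterm{rational} if a finite non-deterministic transducer
recognizes it. Rational relations are closed under finite union, composition,
inversion, reversal, and intersection with a product of two regular languages,
and they map regular languages to regular languages \cite{berstel}. Frougny \&
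Sakarovitch \cite[Corollary~2.5]{frougny} proved that $R\rpad$ is regular
whenever $R$ is rational and $\bigl||u|-|v|\bigr|$ is bounded for $(u,v)\in R$.
Applying this to the reversal of $R$ shows that $R\lpad$ is regular too.

\begin{proposition}\label{prop:biauto}
Let $M$ be presented over $A$ by length-preserving relations, and let $L$ be a
regular cross-section. If every $L_\mu$ is rational, then $(A,L)$ is a
biautomatic structure for $M$.
\end{proposition}

\begin{proof}
The multipliers for $\emptyword$ are the identity relation on $L$. For
$(u,v)\in L_\mu$ we have $|v|=|u|+1$, so the theorem just quoted applies.
\end{proof}

The next lemma supplies the transducer for all three monoids.

\begin{lemma}\label{lem:sort}
Let $X,Y\subseteq D^*$ be regular languages of $k$-sorted words, and let
$t\in\zset^D$. Then
\[
E=\{(x,y)\in X\times Y:[y]-[x]=t\}
\]
is rational.
\end{lemma}

\begin{proof}
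Write $\|t\|=\sum_d|t_d|$ and $N=3k+\|t\|$. Consider the transducer that copies
its input, except that it may skip at most $N$ input letters and insert at most
$N$ extra output letters. It stores these letters in its state, and accepts if
the content inserted minus the content skipped is $t$. Every pair it accepts
satisfies $[y]-[x]=t$.

Conversely, let $(x,y)\in E$. Delete at most $k$ letters from each of $x$ and $y$
to get sorted words $x'$ and $y'$, so that
$\bigl\|[y']-[x']\bigr\|\le2k+\|t\|$. Let $z$ be the sorted word whose content is
the coordinatewise minimum of $[x']$ and $[y']$. Then $z$ is a subsequence of
both $x'$ and $y'$, and omits at most $2k+\|t\|$ letters of each. So it omits at
most $N$ letters of each of $x$ and $y$, and the transducer accepts $(x,y)$ by
copying exactly $z$. Intersecting its relation with $X\times Y$ gives $E$.
\end{proof}

\section{Chinese monoid}\label{sec:chinese}

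\subsection{Staircases}

The \defterm{Chinese monoid} $C_n$ is presented over $A$ by
\[
zyx=zxy=yzx\qquad(x\le y\le z).
\]
Let $D$ have a symbol $d_z$ for each $z\in A$ and a symbol $d_{zx}$ for each pair
$z>x$, ordered by
\[
d_1\prec d_{21}\prec d_2\prec d_{31}\prec d_{32}\prec d_3\prec\dots\prec
d_{n1}\prec\dots\prec d_{n(n-1)}\prec d_n.
\]
The homomorphism $\pi:D^*\to A^*$ with $\pi(d_z)=z$ and $\pi(d_{zx})=zx$ makes
$D$ a generating set for $C_n$. Give $d$ the weight $|\pi(d)|$. Let $K$ be the
set of sorted words over $D$. The words of $L=\pi(K)$ are the \defterm{staircase
words}. Both $K$ and $L$ are regular.

For $1\le p<q\le n$, read a word $w\in A^*$ as a string of brackets: letters at
least $q$ are opening brackets, letters at most $p$ are closing brackets, and
other letters are ignored. Cancel factors `$()$' for as long as possible. The
surviving string has all its closing brackets before its opening ones, and does
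not depend on the order of cancellation; it is the image of $w$ in the bicyclic
monoid. Let $m_{pq}(w)$ be the number of cancellations, and put
\[
\Phi(w)=\bigl([w],\,(m_{pq}(w))_{p<q}\bigr).
\]

\begin{lemma}\label{lem:brackets}
\leavevmode
\begin{enumerate}
\item $\Phi$ is constant on classes.
\item There is an injective linear map $\Lambda$ on $\zset^D$ such that
$\Phi(\pi(u))=\Lambda[u]$ for all $u\in K$.
\item For $u\in K$ and $p<q$, the support of $u$ determines whether an opening
bracket survives in $\pi(u)$, and whether a closing bracket does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\le y\le z$. If $x$ is not closing or $z$ is not opening, then the brackets
among $x,y,z$ are all of one kind, so $zyx$, $zxy$, and $yzx$ give the same
string. Otherwise, each of the three cancels down to the string of $y$. So the
surviving string is constant on classes. The content is too, and part~1 follows.

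Let $u\in K$. The symbols $d_z$ and $d_{zx}$ with $z<q$ come first in $u$, and
contribute no opening brackets. Among the later symbols, each $d_{zx}$ with
$x\le p$ contributes `$()$', and the others contribute only opening brackets.
Once these pairs `$()$' are cancelled, nothing else cancels. This proves part~3,
and shows that
\[
m_{pq}(\pi(u))=\sum_{z\ge q,\ x\le p}|u|_{d_{zx}}.
\]
These sums and $[\pi(u)]$ are linear in $[u]$; they define $\Lambda$. They also
determine $[u]$ linearly, since
\[
|u|_{d_{zx}}=m_{x,z}-m_{x-1,z}-m_{x,z+1}+m_{x-1,z+1},
\]
where terms with an index $0$ or $n+1$ are zero, and $|u|_{d_z}$ is then found
from $|\pi(u)|_z$. Hence $\Lambda$ is injective.
\end{proof}

By parts~1 and~2, distinct words of $K$ represent distinct elements of $C_n$.

\subsection{Finite complete rewriting system}

\begin{lemma}\label{lem:descent}
If $d\succ d'$, then $dd'$ equals in $C_n$ a word over $D$ whose first symbol is
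smaller than $d$.
\end{lemma}

\begin{proof}
We need only produce the first symbol, since the remaining letters can be spelt
with one-letter symbols. Let $z$ and $y$ be the first letters of $\pi(d)$ and
$\pi(d')$, so that $y\le z$.

Suppose $y<z$. If $d=d_z$, then $\pi(dd')$ begins with $zy$, and we can start
with $d_{zy}$. If $d=d_{zx}$, then $\pi(dd')$ begins with $zxy$. This equals
$yzx$ if $x\le y$, and $xzy$ if $y\le x$, so we can start with $d_y$ or $d_x$.

Suppose $y=z$, so that $d'=d_{zw}$ for some $w<z$. If $d=d_z$, use
$zzw=_{C_n}zwz$. If $d=d_{zx}$, then $w<x$ and
$zxzw=_{C_n}zzxw=_{C_n}zzwx=_{C_n}zwzx$. Either way, we can start with $d'$.
\end{proof}

Let $\rel{T}$ have one rule for each pair $d\succ d'$, rewriting $dd'$ to the
least word over $D$ in its class. These rules are decreasing by
Lemma~\ref{lem:descent}, and the irreducible words are exactly those of $K$. So
Lemma~\ref{lem:complete} gives:

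\begin{theorem}\label{thm:chinesefcrs}
The finite rewriting system $(D,\rel{T})$ is complete and presents $C_n$. Its
irreducible words are the words of $K$.
\end{theorem}

In particular, $K$ and $L$ are cross-sections. The right-hand sides of the rules
lie in $K$, so $\rel{T}$ is the system of \cite{cgm}. Note also that the
replacements in the proof of Lemma~\ref{lem:descent} lower a word over $D$ and
never raise its image under $\pi$. Applying them until the word is sorted shows
that each staircase word is the least word over $A$ in its class.

\subsection{Biautomaticity}

Fix $\mu$. For $u\in K$, let $v$ be the word of $K$ with
$\pi(v)=_{C_n}\mu(\pi(u))$. By Lemma~\ref{lem:brackets},
\begin{equation}\label{eq:shift}
\Lambda\bigl([v]-[u]\bigr)=\Phi\bigl(\mu(\pi(u))\bigr)-\Phi(\pi(u)).
\end{equation}
Multiplying a word by $a$ adds $[a]$ to its content. On the right, it adds $1$ to
$m_{pq}$ if $a\le p$ and an opening bracket survives in the word. On the left, it
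adds $1$ to $m_{pq}$ if $a\ge q$ and a closing bracket survives. Otherwise it
leaves $m_{pq}$ unchanged. By Lemma~\ref{lem:brackets}(3), the right-hand side of
\eqref{eq:shift} therefore depends only on the support $S$ of $u$. As $\Lambda$
is injective, $[v]-[u]$ is a vector $t_S$ that depends only on $S$.

Let $K_S$ be the regular language of words in $K$ with support $S$. Since a word
of $K$ is determined by its content, the pairs $(u,v)$ above form the relation
\[
\bigcup_{S\subseteq D}\{(u,v)\in K_S\times K:[v]-[u]=t_S\}.
\]
This is rational by Lemma~\ref{lem:sort} with $k=0$. Its image under $\pi$ in
both coordinates is $L_\mu$, which is therefore rational.
Proposition~\ref{prop:biauto} now gives:

\begin{theorem}
The staircase words give a biautomatic structure $(A,L)$ for $C_n$.
\end{theorem}

\section{Hypoplactic monoid}\label{sec:hypo}

\subsection{Quasi-ribbon words}

The \defterm{hypoplactic monoid} $H_n$ is presented over $A$ by
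\begin{align*}
cab&=acb\quad(a\le b<c), & cadb&=acbd\quad(a\le b<c\le d),\\
bca&=bac\quad(a<b\le c), & dbca&=bdac\quad(a<b\le c<d).
\end{align*}
(These are the standard relations \cite{novelli,cjkm}; the inequalities for the
last family are misprinted in the arXiv version of \cite{cgm}.)

A \defterm{column} is a non-empty strictly decreasing word. Factor a word into
maximal columns. It is a \defterm{quasi-ribbon word} if the first letter of each
column is at most the last letter of the next. Let $L$ now be the set of
quasi-ribbon words. It is regular, because columns have length at most $n$.

\begin{theorem}[{Novelli \cite[Theorem~4.17]{novelli}}]\label{thm:novelli}
Every word over $A$ is equal in $H_n$ to exactly one quasi-ribbon word.
\end{theorem}

A quasi-ribbon word is obtained from the sorted word of the same content by
cutting it into strictly increasing pieces and reversing each piece. Equal
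neighbours in the sorted word are always separated by a cut, so at most $n-1$
pairs of neighbours are not. Keeping only the first letter of each column
therefore shows that every word of $L$ is $(n-1)$-sorted.

Let $I(w)$ be the set of pairs $a<c$ that are consecutive in the support of $w$
and for which $ca$ is a subsequence of $w$. Consider the rules
\begin{align}
cavb&\to acvb\qquad(a\le b<c,\ v\in A^*),\label{eq:right}\\
bvca&\to bvac\qquad(a<b\le c,\ v\in A^*).\label{eq:left}
\end{align}

\begin{lemma}\label{lem:hypo}
Two words are equal in $H_n$ if and only if they have the same content and the
same value of $I$. The rules \eqref{eq:right} and \eqref{eq:left} hold in $H_n$.
\end{lemma}

\begin{proof}
Applying either rule inside a word swaps one $c$ with one $a$. If $a$ and $c$ are
consecutive in the support, then $b=a$ in \eqref{eq:right} and $b=c$ in
\eqref{eq:left}, so $ca$ is still a subsequence afterwards. Thus the rules
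preserve content and $I$. So do the defining relations: those of length three are
the rules with $v=\emptyword$, and the others are the composites
\[
cadb\to acdb\to acbd,\qquad dbca\to bdca\to bdac.
\]

For the converse, by Theorem~\ref{thm:novelli} it suffices to recover a
quasi-ribbon word $w$ from $[w]$ and $I(w)$. The content gives the sorted word,
and there is a cut between unequal neighbours $a<c$ exactly when
$(a,c)\notin I(w)$. This proves the first claim. The second follows, since the
rules preserve content and $I$.
\end{proof}

\subsection{Finite complete rewriting system}

Let $\rel{T}$ now consist of the rules \eqref{eq:right} and \eqref{eq:left} whose
sides have length at most $2n$.

\begin{theorem}
The finite rewriting system $(A,\rel{T})$ is complete and presents $H_n$. Its
irreducible words are the quasi-ribbon words, and these are the least words of
their classes.
\end{theorem}

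\begin{proof}
The rules are decreasing by Lemma~\ref{lem:hypo}. By Lemma~\ref{lem:complete}, it
suffices to show that every word outside $L$ is reducible. Such a word has
adjacent maximal columns $\alpha$ and $\beta$ with the first letter of $\alpha$
greater than the last letter $b$ of $\beta$. Let $x$ be the last letter of
$\alpha$. By maximality, $x$ is at most the first letter of $\beta$.

If $x\le b$, then $\alpha$ has a factor $ca$ with $a\le b<c$, and
\eqref{eq:right} applies. If $x>b$, then $\beta$ has a factor $ca$ with
$a<x\le c$, and \eqref{eq:left} applies with $x$ as its first letter. In both
cases the rule applies inside $\alpha\beta$, whose length is at most $2n$.
\end{proof}

The system in \cite{cgm} rewrites every word outside $L$ of length at most
$\max\{2n,4\}$ to its quasi-ribbon word. By the theorem, these rules are
decreasing and include every left-hand side of $\rel{T}$. So
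Lemma~\ref{lem:complete} shows that this system is also complete and presents
$H_n$.

\subsection{Biautomaticity}

Fix $\mu$. The set $I(w)$ is determined by which words of length at most two are
subsequences of $w$. So for each of the finitely many values $J$ of $I$, the
languages
\[
X_J=\{u\in L:I(\mu(u))=J\},\qquad Y_J=\{v\in L:I(v)=J\}
\]
are regular. Their words are $(n-1)$-sorted, and by Lemma~\ref{lem:hypo},
\[
L_\mu=\bigcup_J\{(u,v)\in X_J\times Y_J:[v]-[u]=[a]\}.
\]
Lemma~\ref{lem:sort} and Proposition~\ref{prop:biauto} give:

\begin{theorem}
The quasi-ribbon words give a biautomatic structure $(A,L)$ for $H_n$.
\end{theorem}

\section{Sylvester monoid}\label{sec:sylv}

The \defterm{sylvester monoid} $S_n$ is presented over $A$ by the set $\rel{R}$
of all rules \eqref{eq:right}, that is, $cavb\to acvb$ for $a\le b<c$ and
$v\in A^*$. Let $L$ now be the set of irreducible words. It is regular, being the
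complement of the finite union $\bigcup_{a\le b<c}A^*caA^*bA^*$.

\subsection{Complete rewriting system}

Irreducible words have the following property.
\begin{itemize}
\item[$(*)$] To the left of any occurrence of a letter $b$, the letters at most
$b$ all precede the letters greater than $b$.
\end{itemize}
Indeed, otherwise there would be a factor $ca$ with $a\le b<c$ to the left of
that occurrence.

Let $D=\{(c,p):0\le p<c\le n\}$. Define $\kappa:A^*\to D^*$ by replacing each
occurrence of a letter $c$ by $(c,p)$, where the \defterm{label} $p$ is the
greatest letter less than $c$ that occurs further right, or $0$ if there is none.
For example,
\[
\kappa(31323)=(3,2)(1,0)(3,2)(2,0)(3,0).
\]

\begin{lemma}\label{lem:sylv}
The content $[\kappa(w)]$ is constant on classes, and distinct words of $L$ give
distinct contents.
\end{lemma}

\begin{proof}
Applying $cavb\to acvb$ could only affect the labels of the two swapped letters.
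The label of $a$ does not depend on the larger letter $c$. The label of $c$ does
not depend on this $a$, because $b$ lies further right and $a\le b<c$. This
proves the first claim.

We recover $w\in L$ from $[\kappa(w)]$ by induction on length. If $w$ is
non-empty, then $(*)$ gives $w=uvb$, where $u,v\in L$, the letters of $u$ are at
most $b$, and those of $v$ are greater than $b$. Hence
\[
\kappa(w)=\kappa(u)\,\kappa'(v)\,(b,0),
\]
where $\kappa'(v)$ is $\kappa(v)$ with each label $0$ changed to $b$; its other
labels exceed $b$. So $[\kappa(w)]$ determines $b$, as the greatest letter with
label $0$. Separating the letters at most $b$ from the rest then determines
$[\kappa(u)]$ and $[\kappa(v)]$, and by induction $u$ and $v$.
\end{proof}

Thus the words of $L$ represent distinct elements. The rules are decreasing, so
Lemma~\ref{lem:complete} gives:

\begin{theorem}
The rewriting system $(A,\rel{R})$ for $S_n$ is complete. Its irreducible words
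are the least words of their classes.
\end{theorem}

\subsection{Biautomaticity}

Every word of $L$ is $n$-sorted. To see this, delete the last occurrence of each
letter. Each remaining occurrence of a letter $b$ had another $b$ to its right,
so by $(*)$ no greater letter precedes it.

Order $D$ by increasing letter and, for equal letters, by decreasing label. In
any word, the labels of successive occurrences of a letter weakly decrease. So if
$w$ is $k$-sorted, then so is $\kappa(w)$, by deleting the same positions. Also,
$\kappa$ is rational: a transducer reading from right to left computes it by
storing the set of letters seen so far.

Fix $\mu$. Then $X=\kappa(\mu(L))$ and $Y=\kappa(L)$ are regular languages of
$(n+1)$-sorted words. By Lemma~\ref{lem:sort}, the relation
\[
E=\{(x,y)\in X\times Y:[x]=[y]\}
\]
is rational. Since $L$ is a cross-section, Lemma~\ref{lem:sylv} shows that two
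words are equal in $S_n$ exactly when their images under $\kappa$ have the same
content. Hence
\[
L_\mu=\bigl\{(u,v)\in L\times L:\bigl(\kappa(\mu(u)),\kappa(v)\bigr)\in E\bigr\}.
\]
This is the composite of the rational relations $\mu$, $\kappa$, $E$, and
$\kappa^{-1}$, restricted to $L\times L$. Proposition~\ref{prop:biauto} gives the
last result:

\begin{theorem}
The irreducible words give a biautomatic structure $(A,L)$ for $S_n$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{aird} T.~Aird and D.~Ribeiro, Lattices of varieties of plactic-like
monoids, arXiv:2310.08682.

\bibitem{berstel} J.~Berstel, \textit{Transductions and Context-Free Languages},
Teubner, 1979.

\bibitem{cgm} A.~J. Cain, R.~D. Gray, and A.~Malheiro, Rewriting systems and
biautomatic structures for Chinese, hypoplactic, and sylvester monoids,
\textit{Internat. J. Algebra Comput.} 25 (2015), 51--80; arXiv:1310.6572.

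\bibitem{cjkm} A.~J. Cain, M.~Johnson, M.~Kambites, and A.~Malheiro,
Representations and identities of plactic-like monoids, arXiv:2107.04492.

\bibitem{cmr} A.~J. Cain, A.~Malheiro, and D.~Ribeiro, Identities and bases in
the sylvester and Baxter monoids, arXiv:2106.00733.

\bibitem{cassaigne} J.~Cassaigne, M.~Espie, D.~Krob, J.-C. Novelli, and
F.~Hivert, The Chinese monoid, \textit{Internat. J. Algebra Comput.} 11 (2001),
301--334.

\bibitem{chen} Y.~Chen and J.~Qiu, Gr\"obner--Shirshov basis for the Chinese
monoid, \textit{J. Algebra Appl.} 7 (2008), 623--628.

\bibitem{duchamp} G.~Duchamp and D.~Krob, Plactic-growth-like monoids, in
\textit{Words, Languages and Combinatorics II}, World Scientific, 1994.

\bibitem{frougny} C.~Frougny and J.~Sakarovitch, Synchronized rational relations
of finite and infinite words, \textit{Theoret. Comput. Sci.} 108 (1993), 45--82.

\bibitem{karpuz} E.~G\"uzel Karpuz, Complete rewriting system for the Chinese
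monoid, \textit{Appl. Math. Sci.} 4 (2010), 1081--1087.

\bibitem{hage} N.~Hage and P.~Malbos, Chinese syzygies by insertions,
arXiv:1901.09879.

\bibitem{hivert} F.~Hivert, J.-C. Novelli, and J.-Y. Thibon, The algebra of
binary search trees, \textit{Theoret. Comput. Sci.} 339 (2005), 129--165.

\bibitem{izhakian} Z.~Izhakian and G.~Merlet, Tropical linear representations of
the Chinese monoid, arXiv:2001.05888.

\bibitem{jaszunska} J.~Jaszu\'nska and J.~Okni\'nski, Structure of Chinese
algebras, \textit{J. Algebra} 346 (2011), 31--81.

\bibitem{krob} D.~Krob and J.-Y. Thibon, Noncommutative symmetric functions IV:
Quantum linear groups and Hecke algebras at $q=0$, \textit{J. Algebraic Combin.}
6 (1997), 339--376.

\bibitem{novelli} J.-C. Novelli, On the hypoplactic monoid, \textit{Discrete
Math.} 217 (2000), 315--336.

\bibitem{priez} J.-B. Priez, A lattice of combinatorial Hopf algebras: binary
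trees with multiplicities, in \textit{Proceedings of FPSAC 2013}.

\bibitem{ufnarovskij} V.~A. Ufnarovskij, Combinatorial and asymptotic methods in
algebra, in \textit{Algebra VI}, Encyclopaedia Math. Sci. 57, Springer, 1995.

\end{thebibliography}

\end{document}
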